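\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\oD}{\overline{D}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\po}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}

\title[Fractal Tube Formulas: A Short Proof]{Fractal Tube Formulas for Relative Fractal Drums: A Short Proof via Cauchy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the fractal tube formulas of Lapidus, Radunovi\'c and \v Zubrini\'c: pointwise and distributional, exact and with error term, at every level, and for both the distance and the tube zeta function. The volume of a $t$-neighborhood in $\R^N$ is the value at $s=N$ of the distance zeta function of that same neighborhood. All of the formulas therefore follow from one application of the residue theorem, and no inversion theorem is needed. The proof also determines exactly which truncations of the series of residues are allowed. For unbounded drums at level zero, this corrects the original statement.
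\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of the {\em fractal tube formulas} of Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ1} (see also \cite[Chapter 5]{LRZ2}). These formulas concern the volume of the $t$-neighborhood $A_t$ of a set $A\subseteq\R^N$, measured inside a second set $\Omega$. They recover it from the {\em complex dimensions} of $(A,\Omega)$, that is, from the poles of the distance zeta function
\[
\zeta(s;\delta)=\int_{A_\delta\cap\Omega}d(x,A)^{s-N}\di x .
\]
In the simplest case, and under suitable growth conditions,
\begin{equation}\label{intro}
|A_t\cap\Omega|=\sum_{\omega}\res\left(\frac{t^{N-s}}{N-s}\,\zeta(s;\delta),\omega\right),
\end{equation}
where $\omega$ runs through the complex dimensions.

Such formulas go back to Lapidus and van Frankenhuijsen \cite[Chapters 5 and 8]{LvF}, who treated fractal strings by means of a truncated Perron formula. They were extended to fractal sprays in \cite{LP,LPW}, and a short derivation for self-similar sprays, based on Mellin inversion, was given in \cite{DKOU}. The general proof in \cite{LRZ1} applies the Mellin inversion theorem for functions of bounded variation to the tube zeta function and integrates the result repeatedly. It then shifts the contour, once for functions and again for distributions. Two auxiliary zeta functions (the shell and Mellin zeta functions) serve to pass to $\zeta$ and to enlarge the class of test functions. Among recent works, \cite{HL} also proceeds by Mellin inversion, while \cite{LO} takes the formulas of \cite{LvF} as its starting point.

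Our proof rests on the identity
\begin{equation}\label{key}
|A_t\cap\Omega|=\zeta(N;t).
\end{equation}
The principal parts of $\zeta(\,\cdot\,;\delta)$ do not depend on $\delta$, so we may put $\delta=t$ in \eqref{intro}. By \eqref{key}, the left-hand side is then minus the residue at $s=N$. Hence, {\em the tube formula says that the residues of $t^{N-s}\zeta(s;t)/(N-s)$ add up to zero}. For example, if $A$ is a unit segment in the plane and $\Omega\supseteq A_t$, this function is the rational function
\[
\frac{1}{2-s}\left(\frac{2t}{s-1}+\frac{2\pi t^2}{s}\right),
\]
whose residues at $1$, $0$ and $2$ are $2t$, $\pi t^2$ and $-|A_t|$.

In general, we integrate around a large closed contour. On its right half, $t^{N-s}\zeta(s;t)$ is small by dominated convergence. The $k$-th primitive of the volume comes out of the same computation by the binomial theorem, and the tube zeta function only adds one term to an entire function. This gives a single identity (Lemma \ref{main}), from which all of the formulas follow by taking limits and differentiating. The inversion theorem, the repeated integration of a conditionally convergent integral, the second contour shift and both auxiliary zeta functions are no longer needed.

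Several ingredients are borrowed. The device of cutting a transform into an entire part and a tail, and estimating the two on opposite halves of a circle, comes from Newman's proof of the prime number theorem \cite{New,Zag}. It is also akin to the usual proof of Perron's formula and to Cauchy's residue method for Fourier series. The independence of the principal parts from $\delta$ and the functional equation \eqref{fe} are in \cite{LRZ1,LRZ2}. The estimates along the screen and the passage to distributions by differentiation follow \cite{LvF,LRZ1}. We prove everything that we use from these sources.

We keep the hypotheses and the conclusions of \cite{LRZ1}, with one necessary correction. The series of residues is summed over $T_{-n}\le\im\omega\le T_n$, with $n\to\infty$. The requirement $T_n/|T_{-n}|\to1$ of \cite{LvF} was dropped in \cite{LRZ1}. We show that this is harmless for bounded $\Omega$ (hence for all compact sets), at all levels $k\ge1$, and in all of the distributional formulas. In the remaining case (pointwise, $k=0$, $\Omega$ unbounded) the series can diverge, and we give a necessary and sufficient condition for the formula to hold. That condition is satisfied whenever $T_n$ and $|T_{-n}|$ are comparable.

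Section \ref{prel} fixes the notation. The pointwise formulas are proved in Section \ref{point} and the distributional ones in Section \ref{distr}. Section \ref{ex} contains the example of divergence, which plays no part in the proofs.

\section{Preliminaries}\label{prel}

A {\em relative fractal drum} (RFD) is a pair $(A,\Omega)$ of nonempty subsets of $\R^N$ such that $\Omega$ has finite Lebesgue measure and $d(x):=d(x,A)$ is bounded on $\Omega$. We fix an RFD and put
\[
A_t:=\{x:d(x)<t\},\qquad V(t):=|A_t\cap\Omega|.
\]
Its upper box dimension $\oD\le N$ is the infimum of those $r$ for which $V(t)=O(t^{N-r})$ as $t\to0^+$. As in \cite{LRZ1}, we assume that $\oD>-\infty$. Let $V^{[0]}:=V$ and $V^{[k]}(t):=\int_0^tV^{[k-1]}(u)\di u$. By Fubini's theorem,
\begin{equation}\label{Vk}
V^{[k]}(t)=\frac1{k!}\int_{A_t\cap\Omega}\big(t-d(x)\big)^k\di x\qquad(k\ge0).
\end{equation}

\begin{definition}[\cite{LRZ1}]
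For $\delta>0$ and $\re s>\oD$, the {\em distance} and {\em tube zeta functions} are
\[
\zeta(s;\delta):=\int_{A_\delta\cap\Omega}d(x)^{s-N}\di x,\qquad
\widetilde\zeta(s;\delta):=\int_0^\delta u^{s-N-1}V(u)\di u .
\]
\end{definition}

If $\oD<N$, then $d>0$ a.e.\ on $\Omega$; if $\oD=N$, then $\re s>N$ and $0^{s-N}=0$. The second integral converges absolutely by the definition of $\oD$. For real $s$, Tonelli's theorem writes it as $\int_{A_\delta\cap\Omega}\int_{d(x)}^\delta u^{s-N-1}\di u\di x$. Hence the first integral converges absolutely as well, both functions are holomorphic on $\{\re s>\oD\}$, and
\begin{equation}\label{fe}
(N-s)\widetilde\zeta(s;\delta)=\zeta(s;\delta)-V(\delta)\delta^{s-N}.
\end{equation}

We treat the two zeta functions together. Fix $\delta$, and let $(f,\theta)$ be one of the following:
\begin{itemize}
\item {\em distance case}: $f=\zeta(\,\cdot\,;\delta)$ and $\theta=0$. Here we assume $\oD<N$, as in \cite{LRZ1}. We also allow $\delta=+\infty$, terms with a factor $\theta$ being omitted.
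\item {\em tube case}: $f=\widetilde\zeta(\,\cdot\,;\delta)$ and $\theta=1$. Here $\oD=N$ is allowed.
\end{itemize}

A {\em screen} is an upward oriented curve $\bS=\{S(\tau)+\I\tau:\tau\in\R\}$, where $S$ is a bounded real Lipschitz function with $\sup S\le\oD$. Its {\em window} is $\bW=\{s:\re s\ge S(\im s)\}$.

\begin{definition}[Languidity, \cite{LvF,LRZ1}]
The function $f$ is {\em languid} with exponent $\kappa\in\R$ if it extends meromorphically to a connected neighborhood of a window $\bW$, has no pole on $\bS$, and there are $C>0$, $c>\oD$ and numbers $T_{-n}<0<T_n$ with $T_{\pm n}\to\pm\infty$ such that
\begin{align}
|f(\sigma+\I T_{\pm n})|&\le C(1+|T_{\pm n}|)^\kappa&&\text{for }S(T_{\pm n})<\sigma<c,\tag{L1}\\
|f(S(\tau)+\I\tau)|&\le C|\tau|^\kappa&&\text{for }|\tau|\ge1.\tag{L2}
\end{align}
It is {\em strongly languid} if it is meromorphic on $\Ce$, (L1) holds for all $\sigma<c$, and there are $B>0$ and screens $\bS_m$, with a common Lipschitz bound and $\sup S_m\to-\infty$, such that
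\begin{equation}
|f(S_m(\tau)+\I\tau)|\le CB^{|S_m(\tau)|}(1+|\tau|)^\kappa\qquad(\tau\in\R,\ m\ge1).\tag{L2$'$}
\end{equation}
\end{definition}

In the distance case, \cite{LRZ1} writes $\kappa_d$ for $\kappa$ and requires $c>N$, which we do not need. From now on, $C$ denotes constants independent of $t,s,n,m$, and
\[
\gamma:=\kappa+\theta,\qquad\gamma_+:=\max\{\gamma,0\},\qquad Y_n:=\min\{T_n,|T_{-n}|\}.
\]
For $k\in\Z$, let $(z)_k:=\Gamma(z+k)/\Gamma(z)$ and
\begin{equation}\label{G}
G_k(t,s):=\frac{t^{N-s+k}}{(N-s)_{k+1}}\Big(\zeta(s;\delta)-\theta V(\delta)\delta^{s-N}\Big).
\end{equation}
By \eqref{fe}, in the two cases $G_k(t,s)$ equals, respectively,
\[
\frac{t^{N-s+k}}{(N-s)_{k+1}}\,\zeta(s;\delta)\qquad\text{and}\qquad\frac{t^{N-s+k}}{(N-s+1)_{k}}\,\widetilde\zeta(s;\delta).
\]
These are the two integrands of \cite{LRZ1}. For $k\ge0$, each linear factor in the denominators has modulus at least $|\im s|$. Thus, for languid $f$ and $|\im s|\ge1$,
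\begin{align}
|G_k(t,s)|&\le Ct^{N+k-\re s}|\im s|^{\gamma-k-1}&&\text{on }\bS,\label{vert}\\
|G_k(t,s)|&\le Ct^{N+k-\re s}|\im s|^{\gamma_+-k-1}&&\text{on }[S(T_{\pm n}),N]+\I T_{\pm n}.\label{hor}
\end{align}
(If $c\le N$, then on the strip $c\le\re s\le N$ we use the boundedness of the last factor in \eqref{G} in place of (L1).)

Let $\po(f,\bW)$ be the set of poles of $f$ in $\bW$. As in \cite[Remark 3.3]{LRZ1}, a sum over $\po(f,\bW)$ means the limit, as $n\to\infty$, of the sums over the poles in $\bW_{|n}:=\bW\cap\{T_{-n}\le\im s\le T_n\}$. For a sum over $\po(f,\Ce)$, we use the windows of the screens $\bS_m$ and let first $m\to\infty$, then $n\to\infty$.

The rest of this section is needed only for the pointwise formulas at level $k=0$. For $t\in(0,\delta)$ and $\sigma>0$, put
\[
\mu_t(\sigma):=\int_{A_\delta\cap\Omega}e^{-\sigma|\log(d(x)/t)|}\di x,\qquad
J_n(t):=\int_{|T_{-n}|}^{T_n}\mu_t(\sigma)\frac{\di\sigma}{\sigma},
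\]
where the first integrand is $0$ if $d(x)=0$.

\begin{lemma}\label{mu}
Let $t\in(0,\delta)$. Then $\mu_t(\sigma)\to0$ as $\sigma\to+\infty$. Moreover, $J_n(t)\to0$ if either the sequence $\log(T_n/|T_{-n}|)$ or the set $\Omega$ is bounded.
\end{lemma}

\begin{proof}
We reprove two classical facts about parallel sets \cite{Kne,Sta}. Each point of $L=\{d=t\}$ lies on the boundary of an open ball of radius $t$ centered in $\overline A$, and this ball misses $L$. So $L$ has no density point, and $|L|=0$. Dominated convergence gives $\mu_t(\sigma)\to0$. Since $|J_n(t)|\le\mu_t(Y_n)\,\big|\log(T_n/|T_{-n}|)\big|$, the first case follows.

If $\Omega$ is bounded, we may take $A$ bounded without changing $d$ on $\Omega$. Then $|A_{\lambda r}|\le\lambda^N|A_r|$ for $\lambda\ge1$. Indeed, for finite $A$, the homothety with center $a\in A$ and ratio $1/\lambda$ maps the part of $A_{\lambda r}$ in the convex Voronoi cell of $a$ into the part of $A_r$ in that cell. In general, exhaust a countable dense subset of $A$ by finite sets. Consequently, for $h>0$,
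\[
\big|\{x\in\Omega:|\log(d(x)/t)|<h\}\big|\le\min\big\{|\Omega|,(e^{2Nh}-1)|A_t|\big\}\le C_th .
\]
Thus $\mu_t(\sigma)\le\int_0^\infty\sigma e^{-\sigma h}C_th\di h=C_t/\sigma$, and $|J_n(t)|\le C_t/Y_n$.
\end{proof}

\section{Pointwise Fractal Tube Formulas}\label{point}

\subsection{The Pointwise Formula with Error Term}

Let $\Gamma_n$ be the path that runs horizontally from $N+\I T_{-n}$ to the screen, follows the screen up to height $T_n$, and returns horizontally to $N+\I T_n$. Put
\[
\Sigma_n^{[k]}(t):=\sum_{\omega\in\po(f,\bW_{|n})}\res\big(G_k(t,s),\omega\big).
\]

\begin{lemma}[Truncated tube formula]\label{main}
Let $f$ be languid, $k\ge0$, $t\in(0,\delta)$ and $Y_n>2k+1$. Then
\begin{equation}\label{trunc}
V^{[k]}(t)+\rho_n(t)=\Sigma_n^{[k]}(t)+\frac1{2\pi\I}\int_{\Gamma_n}G_k(t,s)\di s,
\end{equation}
where $\rho_n(t)$ does not depend on the screen. If $k\ge1$, then $|\rho_n(t)|\le Ct^kY_n^{-k}$. If $k=0$, then $\rho_n(t)=\frac{\I}{2\pi}J_n(t)+o(1)$ as $n\to\infty$.
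\end{lemma}

\begin{proof}
Cut the zeta function at distance $t$. That is, write $G_k=g_++g_-$, where $g_\pm(s):=t^ku_\pm(s)/(N-s)_{k+1}$ and
\begin{align*}
u_+(s)&:=\int_{A_t\cap\Omega}\big(d(x)/t\big)^{s-N}\di x=t^{N-s}\zeta(s;t),\\
u_-(s)&:=\int_{(A_\delta\setminus A_t)\cap\Omega}\big(d(x)/t\big)^{s-N}\di x-\theta V(\delta)(\delta/t)^{s-N}.
\end{align*}
The function $u_-$ is entire. Hence $g_+$ is meromorphic near $\bW$ and has the same residues as $G_k$, except at $N,\dots,N+k$.

Let $C_n^+$ be the path from $N+\I T_{-n}$ to $N+\I T_n$ made of a quarter circle centered at $N$, the real segment from $N+|T_{-n}|$ to $N+T_n$, and a second quarter circle centered at $N$. (It is a semicircle if $T_{-n}=-T_n$.) Let $C_n^-$ be its mirror image in the line $\{\re s=N\}$, and define
\[
\rho_n(t):=\frac1{2\pi\I}\int_{C_n^+}g_+\di s+\frac1{2\pi\I}\int_{C_n^-}g_-\di s .
\]

Suppose first that $\oD<N$. By the binomial theorem and \eqref{Vk},
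\begin{equation}\label{binom}
\sum_{j=0}^k\res(g_+,N+j)=-\frac{t^k}{k!}\sum_{j=0}^k(-1)^j\binom kj\int_{A_t\cap\Omega}\Big(\frac{d(x)}t\Big)^j\di x=-V^{[k]}(t).
\end{equation}
The residue theorem therefore gives
\[
\frac1{2\pi\I}\int_{C_n^+}g_+\di s-\frac1{2\pi\I}\int_{\Gamma_n}g_+\di s=\Sigma_n^{[k]}(t)-V^{[k]}(t).
\]
On the other hand, $g_-$ is holomorphic on the simply connected domain $\Ce\setminus[N,+\infty)$, so
\[
\frac1{2\pi\I}\int_{C_n^-}g_-\di s-\frac1{2\pi\I}\int_{\Gamma_n}g_-\di s=0 .
\]
The sum of these two equations is \eqref{trunc}.

If $\oD=N$, we are in the tube case and only the point $N$ needs attention. Since $u_-(N)=-V(t)$, we have $\res(g_+,N)=\res(G_k,N)-t^kV(t)/k!$. The first term is counted in $\Sigma_n^{[k]}$ and the second is the term $j=0$ of \eqref{binom}, so the result is the same. (Should $N$ lie on $\bS$, then $G_k$ is holomorphic at $N$, and we may first indent $\Gamma_n$ to the left there.)

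It remains to estimate $\rho_n$. Directly from the definitions, for $\sigma>0$,
\begin{equation}\label{u}
|u_\pm(s)|\le\mu_t(\sigma)+\theta V(\delta)(t/\delta)^\sigma\le2|\Omega|\qquad\text{if }\re s=N\pm\sigma .
\end{equation}
So $|g_\pm(s)|\le Ct^k|s-N|^{-k-1}$ on $C_n^\pm$, which settles the case $k\ge1$.

Let $k=0$. On the four arcs, $|\mathrm{d}s|/|s-N|$ is angular measure. Their contribution thus tends to $0$ by \eqref{u}, Lemma \ref{mu} and dominated convergence. On the two real segments, $s=N\pm\sigma$ and $\mathrm{d}s/(N-s)=-\mathrm{d}\sigma/\sigma$, while
\[
u_+(N+\sigma)+u_-(N-\sigma)=\mu_t(\sigma)-\theta V(\delta)(t/\delta)^\sigma .
\]
Since $t<\delta$, they contribute $\frac{\I}{2\pi}J_n(t)+o(1)$.
\end{proof}

\begin{theorem}[Pointwise fractal tube formula with error term]\label{pw}
Let $f$ be languid and let $k>\gamma$ be a nonnegative integer. Then, for every $t\in(0,\delta)$,
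\begin{equation}\label{pwf}
V^{[k]}(t)=\sum_{\omega\in\po(f,\bW)}\res\big(G_k(t,s),\omega\big)+R^{[k]}(t),
\end{equation}
with the following proviso when $k=0$:
\begin{itemize}
\item[$(*)$] The real part of the formula always holds. Its imaginary part holds if and only if $J_n(t)\to0$, and in particular whenever $\Omega$ or $\log(T_n/|T_{-n}|)$ is bounded.
\end{itemize}
The error term is the absolutely convergent integral
\[
R^{[k]}(t):=\frac1{2\pi\I}\int_{\bS}G_k(t,s)\di s .
\]
For some $M$ independent of $k$ and $t$, it satisfies
\begin{equation}\label{Rb}
|R^{[k]}(t)|\le Mt^{N+k}\max\{t^{-\sup S},t^{-\inf S}\}.
\end{equation}
In particular, $R^{[k]}(t)=O(t^{N-\sup S+k})$ as $t\to0^+$. If $S(\tau)<\sup S$ for all $\tau$, then $O$ can be replaced by $o$.
\end{theorem}

\begin{remark}
The condition $k>\gamma$ reads $k>\kappa+1$ in the tube case and $k>\kappa_d$ in the distance case. So this is \cite[Theorems 3.2 and 5.11]{LRZ1}. The constant in the error bound there is a positive term plus an unspecified $C'$, and we may take $C'=M$.
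\end{remark}

\begin{proof}[Proof of Theorem \ref{pw}]
Let $n\to\infty$ in \eqref{trunc}. The integral over $\bS$ converges absolutely by \eqref{vert}, and the integrals over the horizontal parts of $\Gamma_n$ tend to $0$ by \eqref{hor}. This proves \eqref{pwf} and, with Lemma \ref{mu}, also $(*)$. For $k\ge1$, the same bounds give
\begin{equation}\label{unif}
\big|V^{[k]}(t)-\Sigma_n^{[k]}(t)-R^{[k]}(t)\big|\le\varepsilon_n\,t^k\max\{1,t^{N-\inf S}\}
\end{equation}
for large $n$, where $\varepsilon_n\to0$ does not depend on $t$. Next,
\[
|R^{[k]}(t)|\le\frac{t^{N-\sup S+k}}{2\pi}\int_{\bS}t^{\sup S-\re s}\,|G_k(1,s)|\,|\mathrm{d}s| .
\]
This yields \eqref{Rb}, and the $o$-estimate follows by dominated convergence. One constant $M$ serves for all $k$, because $|G_{k+1}(1,s)|=|G_k(1,s)|/|N-s+k+1|\le|G_k(1,s)|$ on $\bS$.
\end{proof}

\subsection{The Exact Pointwise Formula}

For strongly languid $f$, put $\delta_0:=\min\{1,\delta,B^{-1}\}$. The next result is \cite[Theorems 3.4 and 5.13]{LRZ1}.

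\begin{theorem}[Exact pointwise fractal tube formula]\label{exact}
Let $f$ be strongly languid and let $k>\gamma-1$ be a nonnegative integer. Then, for every $t\in(0,\delta_0)$,
\begin{equation}\label{exf}
V^{[k]}(t)=\sum_{\omega\in\po(f,\Ce)}\res\big(G_k(t,s),\omega\big),
\end{equation}
with the proviso $(*)$ when $k=0$. For $k\ge1$, both limits defining the sum are locally uniform in $t$.
\end{theorem}

\begin{proof}
Apply \eqref{trunc} to the screen $\bS_m$, with $n$ fixed. Once $\sup S_m\le0$, (L2$'$) gives
\begin{equation}\label{Sm}
|G_k(t,s)|\le Ct^{N+k}(Bt)^{|\sup S_m|}(1+|\im s|)^{\gamma-k-1}\qquad\text{on }\bS_m .
\end{equation}
The truncated screens have bounded length and $Bt<1$, so their contribution vanishes as $m\to\infty$. Estimate \eqref{hor} now holds for all $\re s\le N$. Since $t<1$, the horizontal integrals converge as $m\to\infty$, and their limits are at most
\[
CY_n^{\gamma_+-k-1}\int_{-\infty}^Nt^{N+k-\sigma}\di\sigma=\frac{Ct^k}{\log(1/t)}\,Y_n^{\gamma_+-k-1}
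\]
in modulus. This tends to $0$ as $n\to\infty$, and $\rho_n$ does not depend on $m$. For $k\ge1$, all of these estimates are locally uniform in $t$.
\end{proof}

\begin{remark}\label{scal}
$(a)$ Since $f(\bar s)=\overline{f(s)}$, a strongly languid $f$ remains so when $T_{-n}$ is replaced by $-T_n$. With this choice, which is always available, $J_n=0$ and \eqref{exf} holds without proviso.

$(b)$ If $k>\max\{\gamma,0\}$, then \eqref{unif} and \eqref{Sm} show that the two limits may also be taken in the opposite order, again locally uniformly.

$(c)$ Replacing $(A,\Omega,\delta,t)$ by $(\lambda A,\lambda\Omega,\lambda\delta,\lambda t)$ multiplies both $V^{[k]}$ and $G_k$ by $\lambda^{N+k}$. So if the hypotheses hold for $(\lambda A,\lambda\Omega)$, the exact formulas hold for $(A,\Omega)$ on $(0,\delta_0/\lambda)$. This gives the scaled versions in \cite[Corollary 5.14 and Theorem 5.19]{LRZ1}.
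\end{remark}

\section{Distributional Fractal Tube Formulas}\label{distr}

Let $\mathcal D(0,\delta):=C_c^\infty(0,\delta)$. Let $\mathcal K(0,\delta)$ be the larger space of smooth functions which, together with all of their derivatives, tend to $0$ faster than any power at both ends of $(0,\delta)$. For $k\in\Z$, the distribution $\mathcal V^{[k]}$ is defined by
\[
\langle\mathcal V^{[k]},\varphi\rangle:=(-1)^q\int_0^\delta V^{[k+q]}(t)\varphi^{(q)}(t)\di t,
\]
where the choice of the integer $q\ge\max\{0,-k\}$ is immaterial. Given $k$, we fix $q\ge0$ such that
\[
l:=k+q>\max\{\gamma,0\}.
\]
Write $\{\mathfrak M\varphi\}(z):=\int_0^\delta t^{z-1}\varphi(t)\di t$ and
\[
H_k(\varphi,s):=\int_0^\delta G_k(t,s)\varphi(t)\di t=\{\mathfrak M\varphi\}(N-s+k+1)\,G_k(1,s).
\]
By \eqref{G}, $\partial_tG_j=G_{j-1}$ for every $j\in\Z$. Integration by parts thus gives
\begin{equation}\label{parts}
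(-1)^q\int_0^\delta G_l(t,s)\varphi^{(q)}(t)\di t=H_k(\varphi,s).
\end{equation}

\subsection{The Distributional Formula with Error Term}

\begin{theorem}[Distributional fractal tube formula with error term]\label{dw}
Let $f$ be languid and $k\in\Z$. Then, for every $\varphi\in\mathcal K(0,\delta)$,
\begin{equation}\label{dwf}
\langle\mathcal V^{[k]},\varphi\rangle=\sum_{\omega\in\po(f,\bW)}\res\big(H_k(\varphi,s),\omega\big)+\langle\mathcal R^{[k]},\varphi\rangle,
\end{equation}
where $\mathcal R^{[k]}\in\mathcal K'(0,\delta)$ is given by
\[
\langle\mathcal R^{[k]},\varphi\rangle=\frac1{2\pi\I}\int_{\bS}H_k(\varphi,s)\di s .
\]
Furthermore, if $\varphi\in\mathcal D(0,+\infty)$ and $\varphi_a(t):=a^{-1}\varphi(t/a)$, then
\[
\langle\mathcal R^{[k]},\varphi_a\rangle=O(a^{N-\sup S+k})\qquad\text{as }a\to0^+ .
\]
If $S(\tau)<\sup S$ for all $\tau$, then $O$ can be replaced by $o$.
\end{theorem}

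\begin{proof}
Integrate \eqref{pwf}, at level $l\ge1$, against $(-1)^q\varphi^{(q)}$. By \eqref{unif}, this may be done term by term. By Fubini's theorem, the integral in $t$ commutes with each residue (an integral over a small circle) and, in view of \eqref{vert}, with the integral over $\bS$. Now \eqref{parts} gives \eqref{dwf}. It also shows that $\mathcal R^{[k]}$ is the $q$-th distributional derivative of $R^{[l]}$, so that it belongs to $\mathcal K'(0,\delta)$ by \eqref{Rb}. Finally, for small $a$,
\[
\langle\mathcal R^{[k]},\varphi_a\rangle=(-a)^{-q}\int_{\operatorname{supp}\varphi}R^{[l]}(au)\,\varphi^{(q)}(u)\di u,
\]
and both estimates follow from those of Theorem \ref{pw}.
\end{proof}

This is \cite[Theorems 4.3, 4.8 and 5.18]{LRZ1}. The distance case with $\delta=+\infty$ also gives \cite[Theorem 5.28]{LRZ1}, because the Mellin zeta function used there equals $\zeta(s;+\infty)/(N-s)$, and its pole at $N$ is left out of the sum.

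\subsection{The Exact Distributional Formula}

The last formula is \cite[Theorems 4.5 and 5.19]{LRZ1}; see also Remark \ref{scal}$(b)$ and $(c)$.

\begin{theorem}[Exact distributional fractal tube formula]
Let $f$ be strongly languid and $k\in\Z$. Then, for every $\varphi\in\mathcal D(0,\delta_0)$,
\[
\langle\mathcal V^{[k]},\varphi\rangle=\sum_{\omega\in\po(f,\Ce)}\res\big(H_k(\varphi,s),\omega\big).
\]
\end{theorem}

\begin{proof}
At level $l\ge1$, both limits in \eqref{exf} are uniform on the support of $\varphi$. Integrate against $(-1)^q\varphi^{(q)}$ and use \eqref{parts}.
\end{proof}

\section{An Example: Unbalanced Truncations}\label{ex}

We conclude by showing that the proviso $(*)$ cannot be removed from Theorem \ref{pw} or from Theorem \ref{exact}.

\begin{example}({\em An unbounded drum built from Fej\'er kernels}).
Let $a_1:=10$, $b_j:=\exp(4^ja_j)$, $a_{j+1}:=4b_j$ and $\Lambda_j:=(2\pi/b_j)\Z$. Below, $C$ denotes absolute constants. For $2\le r\le b_j$, Poisson summation gives
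\[
F_{j,r}(v):=\frac1{b_j}\sum_{\lambda\in\Lambda_j}\Big(1-\frac{|\lambda|}r\Big)_+e^{\I\lambda(v-1)}
=\sum_{m\in\Z}\frac{1-\cos\big(r(v-1-mb_j)\big)}{\pi r(v-1-mb_j)^2}.
\]
From the first expression, $|F_{j,r}|\le r$, $|F'_{j,r}|\le b_j^2$, and the integral over a period is $1$. From the second, $F_{j,r}\ge0$, and $F_{j,r}+|F'_{j,r}|\le C$ on $[-b_j/2,0]$. Put
\[
p_j:=F_{j,b_j}-\Big(2-\frac{2a_j}{b_j}\Big)F_{j,2a_j}+\Big(1-\frac{2a_j}{b_j}\Big)F_{j,a_j}.
\]
Then $p_j\ge-4a_j$, the integral of $|p_j|$ over any unit interval is at most $4$, and
\begin{equation}\label{left}
|p_j(0)|+\int_{-\infty}^0|p_j'(v)|e^v\di v\le C .
\end{equation}
Also, $p_j(v)=b_j^{-1}\sum_{\lambda\in\Lambda_j}h_j(\lambda)e^{\I\lambda(v-1)}$, where $h_j$ is even and, for $\lambda\ge0$, is the tent function on $[a_j,b_j]$ with peak $1-2a_j/b_j$ at $2a_j$.

Let $w:=5+\sum_{j\ge1}2^{-j}a_j^{-1}p_j$. Then $w\ge1$, and the integrals of $w$ over unit intervals are bounded. In $\R^2$, take
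\[
A:=\R\times\{0\},\qquad\Omega:=\{(x,y):0<y<1,\ 0<x<w(\log(1/y))\}.
\]
For $t\le1$, the volume $V(t)=\int_{\log(1/t)}^\infty w(v)e^{-v}\di v$ is comparable to $t$. So $(A,\Omega)$ is an RFD with $\oD=1$. For $\re z>0$,
\[
\zeta(1+z;1)=\int_0^\infty e^{-zv}w(v)\di v=\frac5z+\sum_{j\ge1}\frac{Q_j(z)}{2^ja_j},\qquad
Q_j(z):=\frac1{b_j}\sum_{\lambda\in\Lambda_j}\frac{h_j(\lambda)e^{-\I\lambda}}{z-\I\lambda}.
\]

Let $\Delta_j(z)$ be the distance from $z$ to the set $\pm\I[a_j,b_j]$. Sums of $b_j^{-1}e^{-\I\lambda}$ over consecutive points of $\Lambda_j$ are at most $1/2$ in modulus, and the total variation of $\lambda\mapsto h_j(\lambda)/(z-\I\lambda)$ is at most $8/\Delta_j(z)$. Summation by parts gives $|Q_j(z)|\le C/\Delta_j(z)$. Hence $\zeta(\,\cdot\,;1)$ is meromorphic on $\Ce$. It satisfies (L1) with $\kappa=-1$, for all real $\sigma$, at the heights
\[
T_{-n}:=-a_n/2,\qquad T_n:=a_{n+1}/2 .
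\]
For $\re z\le-1$ we have $Q_j(z)=-\int_{-\infty}^0e^{-zv}p_j(v)\di v$, so integration by parts and \eqref{left} give $|Q_j(z)|\le C/|z|$. Therefore $\zeta(\,\cdot\,;1)$ is languid for the screen $\{\re s=0\}$, and strongly languid for the screens $\{\re s=-m\}$, with $\kappa=-1$ and $B=1$.

Thus the hypotheses of both pointwise theorems hold for $k=0$ and $t=1/e$. In $\Sigma_n^{[0]}(1/e)$, the pole $s=1$ contributes a real term, and the poles coming from $Q_j$ with $j<n$ occur in conjugate pairs. Of the remaining poles, only those of $Q_n$ in the upper half-plane are counted. Since $h_n\ge1/2$ on $[2a_n,b_n/2]$,
\[
\im\Sigma_n^{[0]}(1/e)=\frac1{e\,2^na_nb_n}\sum_{0<\lambda\in\Lambda_n}\frac{\lambda\,h_n(\lambda)}{1+\lambda^2}\ \ge\ \frac{\log\big(b_n/(4a_n)\big)}{C\,2^na_n}\ \longrightarrow\ +\infty .
\]
So the series of residues diverges along these truncations. By Remark \ref{scal}$(a)$, it converges to $V(1/e)$ along the symmetric ones.
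\end{example}

\end{document}
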